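\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{\bf Phantom Energy Accretion with Full Back-Reaction:
Loss of the Horizon and Failure of the Generalized Second Law in
Einstein-Power-Maxwell Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The accretion of phantom energy onto the $(2+1)$-dimensional
Einstein-power-Maxwell black hole is treated here with the full
back-reaction of the fluid. We reduce the field equations to two exact
conservation laws. We prove that these have solutions which stay
uniformly close to steady accretion, critical accretion included,
while the mass falls through its extremal value. The horizons merge
and disappear in finite time, although the flow is arbitrarily weak
and its energy density is positive. The proof also covers the
Reissner-Nordstr\"om black hole, for which back-reaction had been
expected to prevent this outcome. Finally, we obtain a necessary and
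sufficient condition for the generalized second law, and show that our
Einstein-power-Maxwell solutions violate it whatever entropy the fluid
carries.\\

Black holes (BHs) in $2+1$ dimensions, beginning with the BTZ solution
\cite{btz}, have horizons, temperature and entropy, while their field
equations are simple enough for exact work. Nonlinear electrodynamics
enlarges this family. Lagrangians given by a power of the Maxwell
invariant were studied by Hassaine and Mart\'{\i}nez \cite{hm}, and
Gurtug et al. \cite{gurtug} found the $(2+1)$-dimensional
Einstein-power-Maxwell (EPM) BHs for a general power. Like the
Reissner-Nordstr\"om (RN) BH, these have an extremal mass below which
there is no horizon.

Phantom energy is dark energy with $\rho>0$ and $\rho+p<0$
\cite{caldwell}. Its simplest equation of state (EoS), $p=\omega\rho$
with $\omega<-1$, has an imaginary speed of sound. The linear EoS
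$p=\alpha\rho+\mathrm{const}$ with $0<\alpha\leq1$ avoids this defect
and is the usual model in accretion problems \cite{bde04}.

Steady accretion goes back to Bondi \cite{bondi} and Michel
\cite{michel}. Babichev et al. \cite{bde04} showed that a phantom test
fluid lowers the mass of a BH, and Jamil et al. \cite{jrq} considered
the charged case. Babichev et al. \cite{bde11} found that a test fluid
brings the RN BH to extremality in finite time. They argued that
back-reaction may prevent the conversion into a naked singularity, and
left this question open for phantom fluids of positive energy density.
(The effect of negative energy density had been discussed earlier; see
\cite{ford}.) Dokuchaev and Eroshenko \cite{de} found that the
first-order corrections to the horizon radii diverge at extremality.
They took this as support for cosmic censorship and called for a
non-perturbative solution. The perturbative scheme of Campos et al.
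\cite{campos} suggests instead that the horizons can disappear. In the
recent simulations of Jia et al. \cite{jia}, the end state for a
phantom scalar field remained unresolved. On the thermodynamic side,
the generalized second law (GSL) was tested for several choices of
phantom entropy in \cite{ip,ph,lima}. Jamil and Akbar \cite{ja} derived
from it a bound on the pressure for the BTZ BH. Abbas \cite{abbas}
obtained such a bound for the EPM BH and argued from the critical points
that a naked singularity forms. Both papers keep the metric fixed and
assume thermal equilibrium with the horizon.

We drop both assumptions. Our main results, (II) and (III) below, give
exact solutions of the coupled equations in which phantom accretion
removes the horizons. They cover every Maxwell power $k>1/2$ and every
$\alpha\neq\pm1$, as well as the RN BH. For $0<\alpha<1$ they answer
the question of \cite{bde11,de} as far as the horizons are concerned:
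back-reaction does not protect them. We also classify the critical
points (I), exhibit a globally naked singularity (IV), and replace the
pressure bound by an exact criterion (V).

We use the signature $(-,+,+)$ and units with $8G=1$. The EPM action is
\begin{equation}
I=\int d^3x\sqrt{-g}\left[\frac{\mathsf{R}-2\Lambda}{2\pi}
+b_k(-F_{\mu\nu}F^{\mu\nu})^k\right],\qquad \Lambda=-\frac{1}{l^2},
\end{equation}
where $\mathsf R$ is the scalar curvature, $b_k>0$ and $k>1/2$. A
general circularly symmetric metric is
$ds^2=g_{ab}dx^adx^b+r^2d\theta^2$ with $a,b=0,1$. For neutral matter
the Gauss law makes the radial electric field proportional to
$r^{-1/(2k-1)}$, whatever $g_{ab}$ may be. Its stress tensor is
conserved and has $T^{\rm em}_{ab}=-\rho_Eg_{ab}$, where
\begin{equation}
2\pi r\rho_E=qr^{-\beta-1},\qquad \beta=\frac{2(1-k)}{2k-1}>-1,
\end{equation}
and the constant $q>0$ is fixed by the charge. We define the mass
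function $M$ by
\begin{equation}\label{f}
g^{ab}\partial_ar\,\partial_br=f(r,M)=U(r)-M,\qquad
U=\frac{r^2}{l^2}+\frac{q}{\beta r^{\beta}},
\end{equation}
the last term being $-q\ln r$ for $k=1$. Without fluid, $M$ is constant
and $f$ is the metric function of the static BH. Since $U''>0$, the
function $U$ has a single minimum $M_e=U(r_e)$, at
$r_e^{\beta+2}=ql^2/2$. There is an outer horizon $r_+(M)\geq r_e$ for
$M\geq M_e$, and no horizon for $M<M_e$. The BH of \cite{abbas} has
$k=2/3$, $q=8\pi Q^{4/3}/3$ and $M_e^2l^2=16\pi Q^{4/3}/3$.

We write $A=2\pi r$. The RN case in $3+1$ dimensions, with $G=1$ and
$\Lambda=0$, will be carried along by taking instead
\begin{equation}\label{rn}
A=4\pi r^2,\quad f=\frac{2(U-M)}{r},\quad U=\frac{r^2+Q^2}{2r},\quad
r_e=M_e=|Q|.
\end{equation}

The accreting matter is a neutral perfect fluid with number density
$N>0$ and
\begin{equation}\label{eos}
\rho=\varepsilon\varrho,\quad p=\varepsilon P,\quad
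\varrho=\frac{N^{1+\alpha}}{1+\alpha}-\varrho_0,\quad
P=\frac{\alpha N^{1+\alpha}}{1+\alpha}+\varrho_0 .
\end{equation}
Here $\alpha\neq\pm1$, $\varrho_0$ and $\varepsilon\neq0$ are
constants. This is the linear EoS, and $\varepsilon$ measures the
strength of the flow. With $h=N^\alpha$ we have $\varrho+P=Nh$,
$d\varrho=h\,dN$ and $dP=N\,dh$. Phantom energy has $\varepsilon<0$.
Its density is positive on any bounded range of $N$ if $\varrho_0$ is
large enough. The choice $\varrho_0=0$, $\alpha<-1$ gives
$p=\omega\rho$ with $\omega=\alpha$ and $\rho>0$. For later use we note
that the $(2+1)$-dimensional field equations are unchanged by the shift
\begin{equation}\label{shift}
(\rho,\,p,\,\Lambda)\to(\rho+\rho_*,\,p-\rho_*,\,\Lambda-\pi\rho_*),
\qquad\rho_*=\mathrm{const}.
\end{equation}

We first derive the exact equations of motion. Let $e_0$ be the fluid
velocity, $e_1$ the outward unit radial vector orthogonal to it, and
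$\omega^0,\omega^1$ the dual forms. For an inflow we put
\begin{equation}\label{dr}
dr=-u\,\omega^0+\Gamma\omega^1,\qquad u>0,\quad\Gamma>0,\quad
\Gamma^2-u^2=f .
\end{equation}
Let $\tau_{\mu\nu}=(G_{\mu\nu}+\Lambda g_{\mu\nu})/8\pi G-T^{\rm
em}_{\mu\nu}$. In $2+1$ dimensions
$G_{ab}=(g_{ab}\Box r-\nabla_a\nabla_br)/r$, where $\nabla$ and $\Box$
refer to $g_{ab}$. Differentiating Eq.~(\ref{f}) therefore gives the
geometric identity
\begin{equation}\label{ms}
\nabla_aM=A\,(\tau_{ab}-g_{ab}\tau^c{}_c)\nabla^br .
\end{equation}
In the case (\ref{rn}) this is the Misner-Sharp identity
\cite{misner,hayward}. Setting $\tau_{ab}$ equal to the fluid stress
tensor, we get $dM=A(pu\,\omega^0+\rho\Gamma\omega^1)$. Together with
Eq.~(\ref{dr}) this yields
\begin{equation}\label{forms}
dM-A\rho\,dr=A(\rho+p)u\,\omega^0,\qquad
dM+Ap\,dr=A(\rho+p)\Gamma\,\omega^1 .
\end{equation}
Hence $r$ and $M$ can serve as coordinates wherever $\rho+p\neq0$, and
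horizons are no exception. Such mass-area coordinates were introduced
by Ori \cite{ori} for charged dust; a related reduction for fluids with
pressure is given in \cite{giambo}.

The continuity and Euler equations state that the forms $AN\omega^1$
and $h\omega^0$ are closed. In terms of the particle flux $J=ANu$ and
the Bernoulli function $B=h\Gamma$, Eq.~(\ref{forms}) gives
\[
h\omega^0=\frac{dM-\varepsilon A\varrho\,dr}{\varepsilon J},\qquad
AN\omega^1=\frac{dM+\varepsilon AP\,dr}{\varepsilon B}.
\]
The equations of motion are therefore
\begin{equation}\label{main}
\partial_r\frac1J+\varepsilon\,\partial_M\frac{A\varrho}{J}=0,\qquad
\partial_r\frac1B-\varepsilon\,\partial_M\frac{AP}{B}=0,\qquad
\frac{B^2}{h^2}-\frac{J^2}{A^2N^2}=f .
\end{equation}
These are Michel's equations with the entire back-reaction included. No
metric unknowns remain in them. The Kodama vector \cite{kodama}
$K=\Gamma e_0+ue_1$ satisfies
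\begin{equation}\label{K}
K(r)=0,\qquad g(K,K)=-f,\qquad K(M)=\varepsilon JB\neq0 .
\end{equation}

Conversely, take a $C^3$ solution of Eqs.~(\ref{main}) with
$N,u,\Gamma>0$. Define $\omega^0,\omega^1$ by Eq.~(\ref{forms}) and take
$-(\omega^0)^2+(\omega^1)^2$ as the two-dimensional metric. Then
Eq.~(\ref{dr}) and the fluid equations hold, so the tensor
$E_{\mu\nu}=\tau_{\mu\nu}-T^{\rm fluid}_{\mu\nu}$ is conserved:
\[
\nabla^a(AE_{ab})=A'E^\theta{}_\theta\nabla_br .
\]
By Eq.~(\ref{ms}), $(E_{ab}-g_{ab}E^c{}_c)\nabla^br=0$. In two
dimensions this means that $E_{ab}=\zeta\,\nabla_ar\nabla_br$ for some
function $\zeta$. Contracting the conservation law with $K^b$ gives
$\zeta K(f)=0$. As $K(f)=\varepsilon JB\,\partial_Mf\neq0$, we find
$\zeta=0$, and then $E^\theta{}_\theta=0$. Thus every such solution
satisfies all the Einstein equations.

We turn to the steady flows and their critical points. At
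$\varepsilon=0$, Eqs.~(\ref{main}) say that $J$ and $B$ depend on $M$
alone. Put
\[
\xi=\frac u\Gamma,\qquad\gamma=\frac{2\alpha}{1-\alpha},\qquad
\kappa=\left(\frac{B}{J^\alpha}\right)^{2/(1-\alpha)}.
\]
Eliminating $N$ gives $\Gamma^2=\kappa(A\xi)^\gamma$, and so
\begin{equation}\label{steady}
\Phi(r,M):=\frac{f}{A^\gamma}=\kappa\,\chi(\xi),\qquad
\chi=\xi^\gamma(1-\xi^2),\qquad
\chi'=\frac{2\xi^{\gamma-1}(\alpha-\xi^2)}{1-\alpha}.
\end{equation}
Given $\kappa(M)>0$ and $J(M)>0$, each positive solution $\xi$
determines $\Gamma$, $u$ and $N$. We fix an arbitrary initial mass
$M_0>M_e$ and work on a rectangle
\begin{equation}\label{rect}
\mathcal R=\{r_1\leq r\leq R,\ M_1\leq M\leq M_0\},\qquad
0<r_1<r_e,\quad M_1<M_e,
\end{equation}
with $R>r_+(M_0)$. The fluid is supplied at $r=R$ and leaves through
$r=r_1$. Since $\chi(1)=0$ and $\chi'(1)=-2$, any large constant
$\kappa$ gives a solution on $\mathcal R$ with $\xi$ close to $1$ and
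$\xi^2\neq\alpha$. With $J$ constant, we call this the {\it
non-critical flow}. It exists on every such rectangle and for every
$\alpha\neq\pm1$.

Now let $0<\alpha<1$, and let $c=\sqrt\alpha$ be the speed of sound.
The function $\chi$ has a single, nondegenerate maximum at $\xi=c$. A
smooth flow can therefore reach the speed of sound only where
$\partial_r\Phi=0$. For the EPM BH, $\partial_r\Phi$ has the sign of
$H=rU'-\gamma f$, and
\[
H(r_+)=r_+U'(r_+)\geq0,\qquad
\partial_rH=\frac{2r}{l^2}\left[2-\gamma+(\beta+\gamma)
\Big(\frac{r_e}{r}\Big)^{\beta+2}\right].
\]
The square bracket varies monotonically from $2+\beta>0$ at $r=r_e$ to
$2-\gamma$ at infinity. If $\gamma\leq2$, then $H>0$ for all $r>r_+$.
If $\gamma>2$, then $H$ first increases and afterwards decreases to
$-\infty$, so it has one simple zero beyond $r_+$. Hence:

\medskip
{\bf (I)} {\it Let $0<\alpha<1$ and $M\geq M_e$. Outside the EPM BH
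there is no critical point if $\alpha\leq1/2$. If $\alpha>1/2$ there is
exactly one critical radius $r_c(M)$, and $\Phi$ has a nondegenerate
maximum there.}
\medskip

For $k=2/3$ the condition $H=0$ gives
\begin{equation}
r_c^2=\frac{\alpha Ml^2+\sqrt{\alpha^2M^2l^4-4(2\alpha-1)r_e^4}}
{2(2\alpha-1)} .
\end{equation}
At $M=M_e$ this is $r_e^2/(2\alpha-1)$, so the critical point stays
away from the horizon. For the RN BH the function $H$ is replaced by
$-2\gamma+(2+4\gamma)M/r-(2+2\gamma)Q^2/r^2$. This has one simple zero
beyond $r_+$ for every $0<\alpha<1$, with $r_c=(1+\alpha)|Q|/2\alpha$ at
extremality \cite{bde11}.

In both cases $r_c$ increases with $M$, and we take any $R>r_c(M_0)$.
For $M_e\leq M\leq M_0$ we have $\Phi\leq0$ on $[r_e,r_+]$, so $r_c$ is
the strict, nondegenerate maximum point of $\Phi$ on $[r_e,R]$. By
compactness this remains true on $[r_1,R]$ for all $M$ in a
neighbourhood of $[M_1,M_0]$, provided $r_1$ and $M_1$ are close enough
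to $r_e$ and $M_e$. We set $\kappa=\Phi(r_c,M)/\chi(c)$, take any smooth
$J(M)>0$, and define $\xi$ by
\begin{equation}
\mathrm{sgn}(c-\xi)\sqrt{1-\frac{\chi(\xi)}{\chi(c)}}
=\mathrm{sgn}(r-r_c)\sqrt{1-\frac{\Phi(r,M)}{\Phi(r_c,M)}} .
\end{equation}
The left side is a diffeomorphism of $0<\xi<\infty$ onto
$(-\infty,1)$. The right side is smooth, is less than $1$, and has a
simple zero at $r_c$. So $\xi$ is smooth, and $c-\xi$ equals $r-r_c$
times a positive smooth function. This is the {\it critical flow}. It
is subsonic outside $r_c$ and supersonic inside.

The central step is to show that both flows persist for small
$\varepsilon\neq0$ on the whole of $\mathcal R$. This amounts to
controlling the back-reaction for a time of order $1/|\varepsilon|$,
across the extremal state.

Consider first the non-critical flow, and put $W=(1/J,1/B)$, with
constant steady value $W^0$. The left side of the last equation in
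(\ref{main}) has derivative $2(u^2-\alpha\Gamma^2)\neq0$ with respect to
$\ln N$. It therefore determines $N$ as a holomorphic function of $W$
and $M$, smooth in $r$. This holds for $W$ near $W^0$ and for complex
$M$ within some distance $2\delta$ of $[M_1,M_0]$. With $W=W^0$ at
$r=R$, Eqs.~(\ref{main}) become
\begin{equation}\label{ck}
W=W^0-\varepsilon\int_r^R\partial_M\big[\Psi(W,r',M)\big]dr',\qquad
\Psi=A\,(-\varrho W_1,\,PW_2).
\end{equation}
We solve this by Nagumo's method \cite{nagumo}. For a constant $L>0$ let
\[
d=\delta-\mathrm{dist}(M,[M_1,M_0])-L|\varepsilon|(R-r).
\]
On the set $d>0$, $r_1\leq r\leq R$, consider continuous functions
holomorphic in $M$, with the norm
$\|F\|=\sup|F|+\sup d^{1/2}|\partial_MF|$. Cauchy's estimate on a disc
of radius $d/2$ gives $|\partial_M^2F|\leq3\|F\|d^{-3/2}$. Moreover
\[
|\varepsilon|\int_r^Rd^{-1/2}dr'\leq\frac{2\delta^{1/2}}{L},\qquad
|\varepsilon|\int_r^Rd^{-3/2}dr'\leq\frac{2}{L\,d^{1/2}} .
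\]
So the operator $F\mapsto\varepsilon\int_r^R\partial_MF\,dr'$ has norm
$O(1/L)$. By the chain rule, $W\mapsto\Psi$ is bounded and Lipschitz on
a small ball around $W^0$, uniformly in $L$ and $\varepsilon$. For a
large $L$, independent of $\varepsilon$, the right side of
Eq.~(\ref{ck}) is thus a contraction of that ball. Its fixed point is
real for real $M$. If $L|\varepsilon|(R-r_1)<\delta/2$, it is defined
for all $r\in[r_1,R]$ and all $M$ in a fixed complex neighbourhood of
$[M_1,M_0]$. Equation (\ref{ck}) and Cauchy's estimates then show that
$W-W^0$ and each of its derivatives are $O(\varepsilon)$ on
$\mathcal R$.

This argument fails for the critical flow, because $N$ is not a smooth
function of $W$ at the critical point. We use characteristics instead.
By Eqs.~(\ref{dr}) and (\ref{forms}), $e_0=-uX_0$ and $e_1=\Gamma X_1$,
where
\[
X_0=\partial_r-\varepsilon AP\,\partial_M,\qquad
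X_1=\partial_r+\varepsilon A\varrho\,\partial_M .
\]
Since $X_1-X_0=\varepsilon ANh\,\partial_M$, the first two equations of
(\ref{main}) read
\[
X_1\ln u+X_0\ln N+A'/A=0,\qquad X_0\ln\Gamma+\alpha X_1\ln N=0 .
\]
Put $z=\Gamma+u$, so that $\Gamma=(z+f/z)/2$ and $u=(z-f/z)/2$. The two
equations become
\[
e_1\ln z-e_0\ln N=\frac{X_1f}{2z}-\frac{uA'}{A},\qquad
e_0\ln z-c^2e_1\ln N=\frac{X_0f}{2z}.
\]
For the Riemann variables $Y_\pm=\ln z\mp c\ln N$ they are equivalent to
\begin{equation}\label{riemann}
(e_0\pm ce_1)Y_\pm=\frac{(X_0\pm cX_1)f}{2z}\mp\frac{cuA'}{A}.
\end{equation}

We choose coordinates $m=M$ and $x(r,M)$, with $\partial_rx>0$ and with
$x=-1,0,1$ at $r=r_1,r_c(M),R$ respectively. Let $w=(w_-,w_+)$ be the
deviation of $(Y_-,Y_+)$ from the critical flow. At $w=0$,
$\varepsilon=0$, the coefficient of $\partial_x$ in $e_0-ce_1$ does not
vanish. In $e_0+ce_1$ it is $\Gamma(c-\xi)\partial_rx$, which is $x$
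times a positive smooth function. After division by nonvanishing
factors, Eqs.~(\ref{riemann}) therefore take the form
\begin{align}
L_-w_-&=\sigma_{11}w_-+\sigma_{12}w_++Z_-,&
L_-&=\partial_x+\varepsilon\mu_-\partial_m,\nonumber\\
(L_++\sigma_{22})w_+&=\sigma_{21}w_-+Z_+,&
L_+&=(x+\eta)\partial_x+\varepsilon\mu_+\partial_m .\label{pre}
\end{align}
The $\sigma$'s are smooth functions of $(m,x)$. The quantities
$\mu_\pm$, $\eta$ and $Z_\pm$ are smooth functions of
$(m,x,w,\varepsilon)$, with $\eta=O(|w|+|\varepsilon|)$ and
$Z_\pm=O(|w|^2+|\varepsilon|)$.

The decisive fact is that $\sigma_{22}=1$ at $x=0$. To see this, set
$\varepsilon=0$ and linearize. For $x\neq0$ the linearized equations say
that the variations of $J$ and $B$ do not depend on $x$. At fixed $r$
and $M$,
\[
d\ln J=d\ln N+\xi^{-1}d\ln z,\qquad d\ln B=c^2d\ln N+\xi\,d\ln z .
\]
Taking $d\ln J=1$ and $d\ln B=0$ gives the solution
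$w_\pm=c\xi/(c\mp\xi)$. Here $w_-$ is smooth, while $w_+$ has a simple
pole at $x=0$. The poles in
$x\partial_xw_++\sigma_{22}w_+=\sigma_{21}w_-$ cancel only if
$\sigma_{22}(m,0)=1$. This damping term is an acoustic analogue of the
red-shift effect at a horizon \cite{dr}, and it does not weaken at
$M=M_e$.

We now multiply $w_-$ by $\exp(-\int_0^x\sigma_{11}dx')$ and $w_+$ by
$\exp\int_0^x(\sigma_{22}-1)dx'/x'$. Both factors are smooth, and the
new terms which they produce are $O(|w|^2+|\varepsilon|)$. Keeping the
same notation, we obtain
\begin{equation}\label{normal}
L_-w_-=\sigma_-w_++Z_-,\qquad(L_++1)w_+=\sigma_+w_-+Z_+,
\end{equation}
with smooth $\sigma_\pm(m,x)$. In all coefficients we replace $m$ by a
smooth function of $m$ which equals $m$ on $[M_1,M_0]$ and is locally
constant outside a slightly larger interval. This extends the system to
the strip $\Sigma=\mathbb R\times[-1,1]$. We shall solve it there with
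$w_-=0$ on $x=0$.

Fix an integer $j\geq4$. For $\lambda\geq1$ define
\begin{equation}
\|F\|_j=\max_{|D|\leq j}\lambda^{-|D|}\sup_\Sigma e^{-\lambda|x|}|DF|,
\end{equation}
where $D$ is a product of $|D|$ derivatives $\partial_m,\partial_x$. By
the Leibniz rule there is a $G_0\geq1$, independent of $\lambda$, with
$\|\sigma_\pm F\|_j\leq G_0\|F\|_j$, and likewise for $\|\cdot\|_0$. We
fix $\lambda=16G_0^2$. The norm $\|\cdot\|_j$ is then equivalent to the
$C^j$ norm.

Suppose for the moment that $\varepsilon\mu_\pm$ and $\eta$ are given
functions on $\Sigma$, with $C^j$ norms at most a small number $\delta$.
Let $m(x')$ be the characteristic of $L_-$ through $(m,x)$, and let
$\varphi_y$ be the flow of $-L_+$. Along this flow $|x|$ decreases
whenever $|x|>\delta$. So $\varphi_y$ maps $\Sigma$ into itself for
$y\geq0$, and $|x(y)|\leq\max(|x|,\delta)$. The solution of $L_-w_-=F$
vanishing at $x=0$, and the bounded solution of $(L_++1)w_+=F$, are
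unique and are given by
\begin{equation}
I_-F=\int_0^xF(m(x'),x')\,dx',\qquad
I_+F=\int_0^\infty e^{-y}F\circ\varphi_y\,dy .
\end{equation}
We claim that for small $\delta$
\begin{equation}\label{lin}
\|I_-F\|_j\leq\frac2\lambda\|F\|_j,\qquad\|I_+F\|_j\leq2\|F\|_j,
\end{equation}
and that the same bounds hold in $\|\cdot\|_0$.

For $I_-$, the function $m(x')$ differs from $m$ by $O(\delta)$ in
$C^j$. Hence $\partial_m^iI_-F$ equals $I_-\partial_m^iF$ up to
$O(\delta)\|F\|_j$, and integrating the weight $e^{\lambda|x'|}$ gains a
factor $1/\lambda$. Derivatives containing $\partial_x$ are found from
$\partial_xI_-F=F-\varepsilon\mu_-\partial_mI_-F$. They involve one
derivative of $F$ fewer, which again gains $1/\lambda$. Thus
$\|I_-F\|_j\leq(1/\lambda+O(\delta))\|F\|_j$.

For $I_+$, we compare $\varphi_y$ with the linear flow
$\varphi^0_y=(m,xe^{-y})$, whose Jacobian has norm $1$. The two vector
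fields differ by $O(\delta)$ in $C^j$. Gronwall's inequality, applied to
the variational equations in order of increasing $i$, shows that the
derivatives of order $i=1,\dots,j$ of $\varphi_y-\varphi_y^0$ are at
most $O(\delta)(1+y)^ie^{O(\delta)y}$. For small $\delta$ this is
$O(\delta e^{y/(2j)})$. If $|D|\leq j$ and $D$ contains $i$ factors
$\partial_x$, the chain rule gives
\[
D(F\circ\varphi_y)=e^{-iy}(DF)\circ\varphi_y+O(\delta e^{y/2})\|F\|_j .
\]
This is integrable against $e^{-y}$. So $I_+F$ is of class $C^j$, and
$\|I_+F\|_j\leq(e^{\lambda\delta}+O(\delta))\|F\|_j$. The claim follows.

To solve Eq.~(\ref{normal}) we iterate the map $w\mapsto\tilde w$,
\[
\tilde w_-=I_-(\sigma_-w_++Z_-),\qquad
\tilde w_+=I_+(\sigma_+\tilde w_-+Z_+),
\]
in which $\mu_\pm$, $\eta$ and $Z_\pm$ are evaluated on $w$. The norm of
a pair means the larger of the two norms. Choose $C_0>0$ with
$\|Z_\pm\|_j\leq C_0|\varepsilon|$ at $w=0$. On the ball
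$\|w\|_j\leq8C_0|\varepsilon|$ we have $\delta=O(\varepsilon)$ and, for
small $\varepsilon$,
$\|Z\|_j\leq C_0|\varepsilon|+O(\varepsilon^2)\leq2C_0|\varepsilon|$.
Then Eq.~(\ref{lin}) gives
\[
\|\tilde w_-\|_j\leq\frac{\|w\|_j}{8G_0}+\frac{\|Z\|_j}{8G_0^2},\qquad
\|\tilde w\|_j\leq\frac14\|w\|_j+3\|Z\|_j\leq8C_0|\varepsilon| .
\]
So the ball is mapped into itself. Take two of its elements, with
difference $\Delta w$. The difference $\Delta\tilde w$ of their images
obeys the same linear equations, with the coefficients of the first
element and with $Z_\pm$ replaced by new source terms. These are the
differences of $Z_\pm$, and the differences of $\varepsilon\mu_\pm$ and
$\eta$ multiplied by first derivatives of the second image. All of them
are $O(\varepsilon)\|\Delta w\|_0$, and hence
\[
\|\Delta\tilde w\|_0\leq\Big(\frac14+O(\varepsilon)\Big)\|\Delta w\|_0 .
\]
The iterates therefore converge uniformly. Being bounded in $C^j$, they
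converge in $C^{j-1}$ by interpolation. The limit solves
Eq.~(\ref{normal}) and is $O(\varepsilon)$ in $C^{j-1}$. Restricting it
to $\mathcal R$ completes the proof of the following theorem.

\medskip
{\bf (II)} {\it Let $M_0>M_e$, $\varrho_0$ and an integer $n\geq3$ be
given. Take on $\mathcal R$ either the non-critical flow, with
$\alpha\neq\pm1$, or the critical flow, with $1/2<\alpha<1$ for the EPM
BH and $0<\alpha<1$ for the RN BH. For all sufficiently small
$\varepsilon\neq0$, the coupled gravitational, electromagnetic and fluid
equations have an exact $C^n$ solution on the whole of $\mathcal R$. Its
functions $N$, $u$ and $\Gamma$ differ from those of the steady flow by
$O(\varepsilon)$ in $C^n(\mathcal R)$. In the critical case it crosses
the speed of sound at $r=r_c(M)+O(\varepsilon)$.}
\medskip

We now read off the fate of the horizons for $\varepsilon<0$. The steady
flows do not depend on $\varrho_0$, so we may fix $\varrho_0$ beforehand
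such that $\rho>0$ on $\mathcal R$. An observer at $r=R$ moves along
$K$. Let $t$ be the time for which this observer's proper time element
is $\sqrt f\,dt$. By Eq.~(\ref{K}), $dM/dt=\varepsilon JB$ exactly. The
mass inside $R$ thus reaches $M_e$ after the finite time
\begin{equation}\label{time}
t_e=\frac1{|\varepsilon|}\int_{M_e}^{M_0}\frac{dM}{JB}\bigg|_{r=R},
\end{equation}
and continues to fall. By (II), $t_e$ equals its test-fluid value up to
a relative error $O(\varepsilon)$.

The orbits of the symmetry are trapped exactly where $U(r)<M$, and none
is trapped or marginally trapped for $M<M_e$. Moreover, the last trapped
orbits can be seen from outside. Fix
$M_1<M'<M_e<M''<\min(M_0,U(r_1))$, and start from any point with
$M'\leq M\leq M''$. Follow the flow line inward to $r_1$. Along it
$dM/dr=-\varepsilon AP=O(\varepsilon)$, so for small $\varepsilon$ we
arrive with $f>0$. Next follow the timelike vector $K$ until $M\leq M'$.
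Finally follow the outgoing light ray, along which
\[
\frac{dM}{dr}=\frac{\varepsilon A(\varrho\Gamma+Pu)\,z}{f}.
\]
This is $O(\varepsilon)$, because $f$ is bounded away from zero for $M$
near $M'$. The ray therefore reaches $r=R$ inside $\mathcal R$. We
conclude:

\medskip
{\bf (III)} {\it Let $\varepsilon<0$ be small. In the solutions (II), a
BH of arbitrary initial mass $M_0>M_e$ accretes phantom energy of
positive density and loses its horizons in finite time. The fluid and
the geometry remain regular on $\mathcal R$. Every point with
$M'\leq M\leq M''$, trapped or not, can send a signal to $r=R$.}
\medskip

Since $dr_+/dM$ is infinite at $M_e$, an expansion of the horizon radius
in the accretion rate has to break down there, as was found in
\cite{de}. Statement (II) shows that this does not signal any breakdown
of the solution itself.

For $\alpha=0$ the EPM spacetime can be written down explicitly and
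continued to the centre. Take $\varrho_0=0$, so that $P=0$ and
$A\varrho/J=1/u$. Let $1/2<k\leq1$, so that there is an inner horizon
$r_-(M_0)$, and take $r_1<r_-(M_0)$. For constants $J_R>0$ and $B>0$
with $B^2>\max_{\mathcal R}f$, Eqs.~(\ref{main}) are solved by
\begin{equation}\label{dust}
\Gamma=B,\qquad u=\sqrt{B^2-f},\qquad
\frac1J=\frac1{J_R}-\frac\varepsilon2\int_r^R\frac{dr'}{u^3}.
\end{equation}
Here $J>0$ for every $\varepsilon<0$, so no shells cross. The lines
$M=\mathrm{const}$ are geodesic flow lines, with $u^2=B^2-f$ and angular
extrinsic curvature $B/r$. The same is true of a radial geodesic of
energy $B$ in the static metric of mass $M$. We may therefore attach the
static BH of mass $M_0$ inside the line $M=M_0$, and the static metric
of mass $M_1$ outside the line $M=M_1$, without surface layers
\cite{israel}. The shift (\ref{shift}) makes the density positive
everywhere.

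Consider an outgoing light ray which meets the line $M=M_0$ at a radius
between $r_1$ and $r_-(M_0)$. Traced backwards in the static interior,
it ends at $r=0$, where the curvature diverges. Traced forwards in the
fluid, it has $M$ decreasing at a rate bounded away from zero, and $r$
increasing while $f>0$. It cannot reach $f=0$, since at such a point
$df=-dM>0$ along the ray. Hence $r<r_e$ as long as $M\geq M_e$. If $M_1$
is close enough to $M_e$, the ray arrives at $M=M_1$ with $r<R$. It then
enters the static exterior, where $f>0$, and travels to infinity. Thus:

\medskip
{\bf (IV)} {\it For $1/2<k\leq1$, any $M_0>M_e$ and any $\varepsilon<0$,
the solution (\ref{dust}) with $M_1$ slightly below $M_e$ converts the
static EPM BH into a singularity visible from infinity.}
\medskip

We come to the thermodynamics of the EPM BH. The next relations use only
Eq.~(\ref{forms}), so they hold for any neutral perfect fluid with
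$\rho+p\neq0$. On the apparent horizon $M=U(r)$ and $u=\Gamma$. With
$S=4\pi r$ and $T=U'(r)/4\pi$, the first law $dM=T\,dS$ is exact.
Following Hayward \cite{hayward}, we also introduce the dynamical
temperature $T_d$, which is positive on the outer horizon and negative
on the inner one. Taking the trace of the Einstein equations for
$G_{ab}$, we have
\begin{equation}
T_d=\frac{\Box r}{4\pi}=T-\frac r4(\rho-p),\qquad
\Theta:=T+\frac{rp}2=T_d+\frac r4(\rho+p).
\end{equation}
Along the horizon, $dv=\omega^0+\omega^1$ is an element of advanced
time. Adding the two equations (\ref{forms}), and then using the second
one alone, we get
\begin{equation}\label{hor}
T_d\,dS=\pi r(\rho+p)\Gamma\,dv,\qquad
\Theta\,dS=A(\rho+p)\Gamma\,\omega^1 .
\end{equation}
The first relation shows that the outer horizon of a BH accreting
phantom energy shrinks, so the ordinary second law fails.

For the GSL, let the fluid have a conserved entropy current $se_0$, with
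$s$ of either sign. The entropy outside the horizon, including that of
the reservoir which supplies the fluid, changes by $-sA\omega^1$. By
Eq.~(\ref{hor}), the total entropy obeys
\begin{equation}\label{gsl}
\frac{dS_{\rm tot}}{dv}=\frac{\pi r}{T_d}\big[(\rho+p)\Gamma-s\Theta\big].
\end{equation}
For phantom energy this is negative wherever $T_d>0$ and
$s\Theta\geq0$. In the solutions (II), both $T_d$ and $\Theta$ equal
$U'(r)/4\pi+O(\varepsilon)$ in $C^1$ along the curve $M=U(r)$. As
$U''>0$, each has exactly one zero, and both zeros lie at
$r_e+O(\varepsilon)$. The outer and inner horizons merge at the zero of
$T_d$. Since $\Theta<T_d$ for phantom energy, $\Theta$ vanishes earlier,
on the outer horizon. At that moment $s$ drops out of Eq.~(\ref{gsl}).
We have proved:

\medskip
{\bf (V)} {\it On the outer apparent horizon of an accreting EPM BH, the
GSL holds if and only if $(\rho+p)\Gamma\geq s(T+rp/2)$. In the phantom
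solutions (II) it fails before the horizons merge, whatever the sign and
size of $s$. If $s\geq0$, it fails all the way from $r_+(M_0)$ to
$r_e+O(\varepsilon)$.}
\medskip

The shift (\ref{shift}) makes $p$ as negative as we please, without
changing the metric or Eq.~(\ref{gsl}). An upper bound on the pressure
in terms of the parameters of the metric, such as that of \cite{abbas},
therefore cannot guarantee the GSL.

To summarize, the Einstein equations for phantom accretion reduce, in
mass-area coordinates, to the two conservation laws (\ref{main}). Steady
accretion, whether critical or not, approximates exact solutions of
these laws uniformly across the extremal mass. Back-reaction changes the
time (\ref{time}) only by a relative amount $O(\varepsilon)$, and it
saves neither the EPM nor the RN horizon. For the EPM BH, critical
accretion requires $\alpha>1/2$. The first law holds exactly, while no
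assignment of entropy to the fluid preserves the GSL throughout the
process.

These results have definite limits. The stiff fluid $\alpha=1$, whose
critical point lies on the horizon, is not covered. For $\alpha\neq0$
the solutions describe the region $r_1\leq r\leq R$, so they establish
the loss of the horizons but not the fate of the fluid near the centre.
We have not studied their stability. Finally, phantom energy violates
the null energy condition, so they do not contradict the versions of
cosmic censorship which assume it.

\end{document}
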